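# A Short Proof of Near-Optimal Column-based Matrix Reconstruction

Claude

*Autonomous unpublished manuscript*

## Abstract

The leading theorem of Boutsidis's thesis *Topics in Matrix Sampling Algorithms* concerns a matrix of rank $\rho$ and a target rank $k$. It deterministically finds $r>k$ columns whose span contains a near-optimal rank $k$ approximation in the spectral norm. Its proof uses a sparsification lemma with two moving barriers. We give a short, self-contained proof with the same running time and a smaller approximation factor. An induction with one application of the Cauchy–Schwarz inequality shows that $r$ columns reconstruct any matrix $B$ with spectral error at most $\|B\|_F/\sqrt{r+1}$. The theorem follows by applying this to the input matrix with its singular values reweighted. The same columns also satisfy a relative-error bound in the Frobenius norm.

## 1. Introduction

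The Singular Value Decomposition (SVD) may use every column of a matrix $A$ to build its best rank $k$ approximation $A_k$. How much accuracy is lost if only $r$ columns may be used? This is the first of the three problems in the thesis of Boutsidis [2]. We reprove the theorem that heads the results of the thesis and serves there as the model for its method.

**Problem Setup.** Let $A\in\mathbb R^{m\times n}$ have rank $\rho$, let $1\le k<\rho$, and let $C$ consist of $r\le n$ columns of $A$. For $\xi\in\{2,F\}$, let $\Pi^\xi_{C,k}(A)$ minimize $\|A-\hat A\|_\xi$ over all matrices $\hat A$ of rank at most $k$ whose columns lie in the column space of $C$. Let $T$ be the time for the SVD of $A$.

**Theorem 1** (Deterministic spectral norm reconstruction; [2, Section 4.1], [3, Theorem 1.1]). *For $k<r\le n$, a deterministic algorithm running in time $T+O\big(rn(k^2+(\rho-k)^2)\big)$ finds a matrix $C$ of $r$ columns of $A$ such that*

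$$
\|A-\Pi^2_{C,k}(A)\|_2\le\left(1+\frac{1+\sqrt{(\rho-k)/r}}{1-\sqrt{k/r}}\right)\|A-A_k\|_2 .
$$

**Prior Work.** The proof in [2], which is joint work with Drineas and Magdon-Ismail [3], extends the sparsification method of Batson, Spielman and Srivastava [1] to two sets of vectors. It builds column weights that keep the leading right singular vectors well invertible and the trailing ones small. Each requirement has its own barrier.

Chkifa, Dolbeault, Krieg and Ullrich [7] recently generalized this argument. They replace $\rho-k$ by an effective dimension, and they also use two barriers. Kozyrev and Osinsky [11] use one barrier but control only the leading singular vectors. Their bound depends on $n$, so it does not give Theorem 1 when $\rho\ll n$. Cai, Xu and Xu [5] use interlacing polynomials to bound $\|A-CC^+A\|_2$, which has no rank constraint.

**Results.** Put $\gamma=\sqrt{r+1}-\sqrt k$. Within the running time of Theorem 1, and for every $r\ge k$, Theorem 3 below finds $r$ columns with

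$$
\|A-\Pi^2_{C,k}(A)\|_2^2\le\|A-A_k\|_2^2+\frac{\|A-A_k\|_F^2}{\gamma^2}.
$$

This implies Theorem 1. We do not treat the results of [2] on regression and clustering.

**Proof Techniques.** The error depends only on the span of the chosen columns, so we never construct column weights. Section 3 proves an additive-error bound that does not involve $k$. Section 4 converts it into a rank $k$ bound by flattening the top $k$ singular values. The table compares the two selection arguments.

| | Proof in [2, 3] | Proof here |
|---|---|---|
| Invariant | two resolvent traces at two moving barriers | Frobenius norm at most 1 |
| Choice in each round | an index, and a weight fitted between two bounds | the largest Rayleigh quotient |
| Sherman–Morrison update lemmas | two | none |
| Averaging estimates | one for each barrier | one |

**Bibliographic Note.** The proofs use only elementary linear algebra, but several of their ideas come from earlier work.

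- The closest predecessor of Lemma 2 is due to Ravichandran [12, Section 3], who deletes one row and column of a Hermitian matrix at a time while controlling a resolvent trace. When $B$ has independent columns, his result applied to $-(B^TB)^{-1}$ gives the existence part of Lemma 2, through a correspondence described in [5]. Our invariant is that resolvent trace in other coordinates, and our Cauchy–Schwarz step descends from the lower barrier estimate in [1].
- The selection rule is the usual greedy rule for the Frobenius norm [8], applied to a transformed matrix. The average that bounds its gain also appears in the analysis of randomly pivoted Cholesky [6].
- Identity (5) is the standard error decomposition of [2, 4, 10]. Spectral bounds in terms of the Frobenius tail appear in [10] for Gaussian sketches and in [7] for sampling.

The contribution here is the direct induction for an arbitrary matrix $B$, together with the observation that this one additive bound yields all of Theorem 1.

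## 2. Preliminaries

**Basic Notation.** We write $\|\cdot\|_2$ for the Euclidean and spectral norms, $\|\cdot\|_F$ for the Frobenius norm, and $W^+$ for the pseudo-inverse. The matrix $WW^+$ is the orthogonal projection onto the column space of $W$. For symmetric matrices, $M\preceq N$ means that $N-M$ is positive semidefinite. As in [2], running times count exact arithmetic operations, including square roots.

**Sampling Matrices.** The sampling matrix $\Omega$ of a set $S\subseteq\{1,\dots,n\}$ has the standard basis vectors $e_j$, $j\in S$, as its columns. Thus $A\Omega$ consists of the columns of $A$ indexed by $S$.

**Singular Value Decomposition.** We split the SVD as

$$
A=A_k+E,\qquad A_k=U_k\Sigma_kV_k^T,\qquad E=U_{\rho-k}\Sigma_{\rho-k}V_{\rho-k}^T .
$$

Then $EV_k=0$ and $0<\|E\|_F^2\le(\rho-k)\|E\|_2^2$.

## 3. Deterministic Additive-Error Sampling

> **Algorithm 1:** $\mathit{GreedySampling}(B,r)$.
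>
> **Input:** $B\in\mathbb R^{d\times n}$ with $\|B\|_F\le1$, and an integer $r\ge0$.
>
> **Output:** a set of at most $r$ column indices.
>
> 1. If $r=0$ or $B=0$, return $\emptyset$. Otherwise, if $B$ has rank one, return the index of one non-zero column.
> 2. Compute the Cholesky factorization $I-BB^T=LL^T$, and let $G=L^{-1}B=[g_1,\dots,g_n]$ and $H=GG^T$.
> 3. Among the non-zero columns of $G$, let $g_i$ maximize $g_i^THg_i/\|g_i\|_2^2$.
> 4. Let $q=g_i/\|g_i\|_2$ and $\tilde B=(I-qq^T)G$.
> 5. Return $\{i\}\cup\mathit{GreedySampling}(\tilde B,r-1)$.

**Lemma 2.** *Algorithm 1 is well defined and runs in $O(r(nd^2+d^3))$ time. It returns a set $S$ with $|S|\le r$ such that, for $y\in\mathbb R^d$,*

$$
(r+1)\,\|B^Ty\|_2^2\le\|y\|_2^2\qquad\text{whenever }(B^Ty)_j=0\text{ for all }j\in S. \tag{1}
$$

*Proof.* We use induction on $r$. For $r=0$, (1) follows from $\|B\|_2\le\|B\|_F\le1$. If $r\ge1$ and $B$ has rank at most one, the selected columns span its column space, so $B^Ty=0$ in (1).

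Now let $r\ge1$ and $\operatorname{rank}(B)\ge2$. The eigenvalues $\lambda_j\ge0$ of $BB^T$ have sum at most one, and at least two are positive. Hence every $\lambda_j<1$, so $L$ exists and is invertible.

*The recursive call is legal.* We have $H=L^{-1}(I-LL^T)L^{-T}=(L^TL)^{-1}-I$. Since $L^TL$ and $LL^T$ have the same eigenvalues, those of $H$ are $\mu_j=\lambda_j/(1-\lambda_j)$. They satisfy $\mu_j^2=\lambda_j(\mu_j+\mu_j^2)$, so the Cauchy–Schwarz inequality gives

$$
(\operatorname{Tr}H)^2\le\Big(\sum_j\lambda_j\Big)\Big(\sum_j(\mu_j+\mu_j^2)\Big)\le\operatorname{Tr}H+\operatorname{Tr}(H^2). \tag{2}
$$

By the choice of $i$, every column satisfies $g_j^THg_j\le(q^THq)\|g_j\|_2^2$. Summing over $j$ gives $\operatorname{Tr}(H^2)\le(q^THq)\operatorname{Tr}H$. Since $\operatorname{Tr}H>0$, (2) yields

$$
\|\tilde B\|_F^2=\operatorname{Tr}H-q^THq\le\operatorname{Tr}H-\frac{\operatorname{Tr}(H^2)}{\operatorname{Tr}H}\le1 .
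$$

*The bound improves by one.* Suppose that $B^Ty$ vanishes on $S$, and put $z=L^Ty$. Then $G^Tz=B^Ty$. The $i$-th entry of this vector is zero, so $q^Tz=0$ and therefore $\tilde B^Tz=B^Ty$. This vector also vanishes on the set returned by the recursive call. The induction hypothesis for $\tilde B$ and $z$ gives

$$
r\,\|B^Ty\|_2^2\le\|z\|_2^2=y^T(I-BB^T)y=\|y\|_2^2-\|B^Ty\|_2^2,
$$

which is (1).

Each of the at most $r$ rounds uses one $d\times d$ Cholesky factorization and $O(nd^2)$ further operations. ∎

**Remark.** The constant $r+1$ is the best possible, as $B=I_{r+1}/\sqrt{r+1}$ shows.

## 4. Low-rank Column-based Matrix Approximation

> **Algorithm 2:** Deterministic reconstruction in both norms.
>
> **Input:** $A\in\mathbb R^{m\times n}$ of rank $\rho$, and integers $1\le k<\rho$ and $k\le r\le n$.
>
> **Output:** a matrix $C$ of $r$ columns of $A$.
>
> 1. Compute the SVD of $A$. Let $\gamma=\sqrt{r+1}-\sqrt k$, and form
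> $$B=\begin{pmatrix}V_k^T\\ c\,\Sigma_{\rho-k}V_{\rho-k}^T\end{pmatrix}\in\mathbb R^{\rho\times n},\qquad c^2=\frac{\gamma\sqrt k}{\|\Sigma_{\rho-k}\|_F^2}.$$
> 2. Let $S=\mathit{GreedySampling}(B/\|B\|_F,\,r)$, and add arbitrary indices until $|S|=r$.
> 3. Return $C=A\Omega$, where $\Omega$ is the sampling matrix of $S$.

**Theorem 3.** *Algorithm 2 runs in time $T+O(rn\rho^2)$. There is a matrix $\hat A$ of rank at most $k$, with columns in the column space of $C$, such that*

$$
\|A-\hat A\|_2^2\le\|A-A_k\|_2^2+\frac{\|A-A_k\|_F^2}{\gamma^2}
\qquad\text{and}\qquad
\|A-\hat A\|_F^2\le\Big(1+\frac k{\gamma^2}\Big)\|A-A_k\|_F^2 .
$$

**Note on Running Times.** The running time matches that of Theorem 1. The Frobenius bound is a by-product. It is smaller than the three error bounds in [2, Section 4.2], but we do not match the running times attached to those bounds. Without the rank constraint, Guruswami and Sinop [9] obtain the better squared Frobenius factor $(r+1)/(r+1-k)$.

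### Proof of Theorem 3

Forming $B$ takes $O(n\rho)$ time after the SVD. The running time then follows from Lemma 2 with $d=\rho\le n$.

*The sampled span is close to the first $k$ coordinates.* Let

$$
P=(B\Omega)(B\Omega)^+,\qquad J=BV_k=\begin{pmatrix}I_k\\0\end{pmatrix},\qquad \theta=\sqrt{\frac k{r+1}}<1 .
$$

The choice of $c$ gives $\|B\|_F^2=k+\gamma\sqrt k=(r+1)\theta$. Every vector $y=(I-P)x$ is orthogonal to the selected columns of $B$ and has $\|y\|_2\le\|x\|_2$. Applying (1) to these vectors gives

$$
\|(I-P)J\|_2^2\le\|(I-P)B\|_2^2\le\frac{\|B\|_F^2}{r+1}=\theta .
$$

Consequently,

$$
M:=J^TPJ=I_k-J^T(I-P)J\succeq(1-\theta)I_k . \tag{3}
$$

*The coefficients.* Define $X=\Omega(B\Omega)^+JM^{-1}\in\mathbb R^{n\times k}$, so that $BX=PJM^{-1}$. Then

$$
V_k^TX=J^TBX=I_k\qquad\text{and}\qquad (BX)^T(BX)=M^{-1}.
$$

Since $B^TB=V_kV_k^T+c^2E^TE$, these identities and (3) give

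$$
c^2(EX)^T(EX)=M^{-1}-I_k\preceq\frac{\theta}{1-\theta}\,I_k=\frac{\sqrt k}{\gamma}\,I_k .
$$

Substituting the value of $c^2$, we obtain

$$
\|EX\|_2\le\|E\|_F/\gamma . \tag{4}
$$

*The approximation.* Let $\hat A=AXV_k^T$. It has rank at most $k$, and its columns lie in the column space of $C=A\Omega$. Since $V_k^TX=I_k$, we have $A_kXV_k^T=A_k$, and so $A-\hat A=E-EXV_k^T$. Since $EV_k=0$,

$$
(A-\hat A)(A-\hat A)^T=EE^T+(EX)(EX)^T . \tag{5}
$$

Taking spectral norms in (5) and using (4) gives the first bound. Taking traces and using $\|EX\|_F^2\le k\|EX\|_2^2$ gives the second. ∎

### Proof of Theorem 1

Run Algorithm 2. Its running time is as required, because $\rho^2\le2(k^2+(\rho-k)^2)$. Theorem 3 and $\|E\|_F^2\le(\rho-k)\|E\|_2^2$ give

$$
\frac{\|A-\Pi^2_{C,k}(A)\|_2}{\|A-A_k\|_2}
\le\sqrt{1+\frac{\rho-k}{\gamma^2}}
\le1+\frac{\sqrt{\rho-k}}{\sqrt r-\sqrt k}
<1+\frac{1+\sqrt{(\rho-k)/r}}{1-\sqrt{k/r}} .\qquad ∎
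$$

**Remark.** The algorithm in [2] takes only $V_k$ and $V_{\rho-k}$ from the SVD, and these suffice here too. Replace $\Sigma_{\rho-k}$ by $I_{\rho-k}$ in the definitions of $B$ and $c$. The derivation of (4) then gives $\|V_{\rho-k}^TX\|_2\le\sqrt{\rho-k}/\gamma$. Hence $\|EX\|_2\le\|E\|_2\sqrt{\rho-k}/\gamma$, and (5) yields the same approximation factor.

## 5. Future Directions

Algorithm 1 recomputes a factorization in every round, and it would be useful to reduce this cost by updating. For $k\ll r\ll\rho=n$, the factor $\sqrt{1+(\rho-k)/\gamma^2}$ matches the lower bound $\sqrt{n/r}$ of [2], including the leading constant. Our argument does not determine the best constant when $r$ is a fixed multiple of $k$.
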